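\documentclass[10pt, pre, aps]{revtex4-1}
\usepackage{amsmath, amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Ferromagnetic and Spin-Glass Order but no Modulated Order\\
in the d=1 $\pm J$ Ising Model with Power-Law Interactions:\\
Rigorous Results for Biased Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ising chain with couplings $\pm J r^{-a}$, each antiferromagnetic with probability $p$, is treated without approximation for $a>1/2$. For $p<1/2$ and $a\le 1$, the magnetization is saturated at every temperature. For $1<a<2$, ferromagnetic order survives frustration, up to a concentration $p=1/2-O(a-1)$ as $a\to1$, and in this limit the magnetization converges to the Curie-Weiss curve. Antiferromagnetic order, and order at any other nonzero wave number, is absent for every $p$ at every positive temperature. For all $1/2\le p<1$, there is a low-temperature spin-glass phase when $a<1$, although the mean interaction is not summable for $p>1/2$, and there is no order when $a>1$. At $a=1$, the ferromagnetic phase boundary is exactly the line $p=1/2$, without reentrance.
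\end{abstract}
\maketitle

\section{Ordering in One Dimension: Long-Range Interactions of Both Signs}

The ferromagnetic chain with couplings $Jr^{-a}$ has a phase transition for $1<a\le2$ and none for $a>2$ \cite{Dyson,FS,Ruelle}. Artun and Berker \cite{AB} studied the chain with random signs by an approximate renormalization group. At $a=1$, they found a reentrant ferromagnetic phase, a spin-glass phase, and no antiferromagnetic phase. Without randomness, their transition temperature diverges at $a=0.74$.

The closest rigorous results concern special couplings. Contour proofs of ferromagnetism treat nonnegative couplings at low temperature \cite{FS,ABCW}. Kerimov proved uniqueness theorems for nonrandom summable antiferromagnetic chains \cite{Kerimov}. For couplings of mean zero, order is absent when $a>1$ \cite{COE}, and spin-glass order was predicted for $1/2<a<1$ \cite{KAS}. Franz has recently proved this prediction for centered Gaussian couplings \cite{Franz}, and replica symmetry breaking has been proved in the same setting \cite{FPR}. Okuyama and Ohzeki obtained the zero-field spin-glass phase independently, in all dimensions, and earlier obtained order on the Nishimori line. We know these two works only through Ref.~\cite{Franz}. The argument of Ref.~\cite{Franz} relies on the Gaussian law and on gauge symmetry. For $p\ne1/2$, the model of Ref.~\cite{AB} has neither.

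That model is defined, on $N$ sites with free ends, by
\begin{equation}
-\beta{\cal H}=U(s)=J\sum_{1\le x<y\le N}\epsilon_{xy}\,r^{-a}s_xs_y,\qquad r=y-x,
\end{equation}
where $s_x=\pm1$ and $T=1/J$ is the temperature. The $\epsilon_{xy}$ are independent, equal to $-1$ with probability $p$ and to $+1$ otherwise. Their mean and variance are
\[
\mu=1-2p,\qquad \sigma^2=4p(1-p).
\]
We write $\langle\cdot\rangle$ for the average in the Gibbs measure $G=e^U/Z$, $\E$ for the bond average, and $[\,\cdot\,]=\E\langle\cdot\rangle$. With $s,s'$ drawn independently from $G$, the order parameters are
\[
m(k)=\frac1N\sum_x e^{ikx}s_x,\qquad m=m(0),\qquad q=\frac1N\sum_xs_xs'_x .
\]
Thus $[q^2]=N^{-2}\sum_{x,y}\E\langle s_xs_y\rangle^2$ measures Edwards-Anderson order. We use $y_\pm=\max(\pm y,0)$.

\medskip\noindent{\bf Theorem.} {\it Let $a>1/2$ and $0<T<\infty$, and let $N\to\infty$.

(A) If $p<1/2$ and $a<2$, then
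\begin{equation}\label{A}
\liminf\,[|m|]\ \ge\ 1-C_a\sqrt{\frac{(a-1)_+\,\big(T+\sigma^{(4-2a)/3}\big)}{1-2p}},
\end{equation}
with $C_a$ bounded on compact subsets of $(1/2,2)$. Moreover, let $a\downarrow1$ with $p$ and $b=2\mu J\zeta(a)$ fixed, where $\zeta(a)=\sum_{r\ge1}r^{-a}$. Then $\liminf[|m|]$ and $\limsup[|m|]$ both tend to the largest root $m_b$ of $y=\tanh by$.

(B) For every $p$ and every $0<k<2\pi$, $[|m(k)|]\to0$. If $p\ge1/2$, also $[|m|]\to0$. For $p=1$, both statements hold for all $a>0$.

(C) If $a>1$ and $p\ge1/2$, or if $a>2$, then $[q^2]\to0$.

(D) If $a<1$ and $0<p<1$, then for $J\ge J_0(a)$ and all $N\ge J$,
\begin{equation}\label{D}
[|q|]\ \ge\ 1-\frac{C'_a}{(\ln J)^{1/10}}-\frac{8}{\sigma^2}\big(J^{-1/2}+J^{2a-2}\big).
\end{equation}
This bound is unchanged if any function of the spins, independent of the $\epsilon_{xy}$, is added to $U$.}
\medskip

Table~\ref{tab} collects the phases. In (C), the cases $p=1/2$ and $a>2$ are known \cite{COE,Ruelle}.

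\begin{table}[h]
\caption{Phases established by the Theorem. No entry has order at a nonzero wave number. Disordered means that $m$ and $q$ both vanish.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $p<1/2$ & $1/2\le p<1$\\ \hline
$1/2<a<1$ & ferromagnetic, $|m|=1$ at all $T$ & spin glass at low $T$\\
$a=1$ & ferromagnetic, $|m|=1$ at all $T$ & $m=0$; $q$ not determined\\
$1<a<2$ & ferromagnetic where the bound (\ref{A}) is positive & disordered\\
$a=2$ & not determined here & disordered\\
$a>2$ & disordered & disordered
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Method: Energy-Entropy Comparisons}

Parts (A)--(C) compare the Gibbs measure with its image under a modification of the chain. Let $S$ denote entropy and $D$ relative entropy. For every probability law $Q$ and function $f$, the Gibbs variational principle gives
\begin{equation}\label{var}
Q(U)+S(Q)\le\langle U\rangle+S(G),\qquad Q(f)\le\ln\langle e^f\rangle+D(Q\|G).
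\end{equation}
The uniform $Q$ shows that $\langle U\rangle\ge0$. We split the energy into its mean and its fluctuation,
\[
U=J(\mu{\cal E}+X),\qquad {\cal E}=\sum_{x<y}r^{-a}s_xs_y,\qquad X=\sum_{x<y}(\epsilon_{xy}-\mu)r^{-a}s_xs_y .
\]
Constants $C$ may change from line to line and never depend on $N$.

{\it The mean.} For $\alpha>0$,
\begin{equation}\label{mix}
r^{-\alpha}=\int_0^1\xi^{r-1}d\lambda_\alpha(\xi),\qquad d\lambda_\alpha=\frac{(\ln 1/\xi)^{\alpha-1}}{\Gamma(\alpha)}\,d\xi ,
\end{equation}
and $\lambda_\alpha$ is a probability measure. We have $\sum_{r\ge1}\xi^{r-1}\cos rk=(\cos k-\xi)/(1-2\xi\cos k+\xi^2)\ge-1$. Parseval's identity therefore gives
\begin{equation}\label{stab}
\sum_{x<y}\xi^{r-1}s_xs_y\ge-N,\qquad \sum_{x<y}r^{-\alpha}s_xs_y\ge-N .
\end{equation}

{\it The fluctuation.} The expected maximum of $M$ centered sub-Gaussian variables with variance parameter $v$ is at most $\sqrt{2v\ln M}$. Let $X_{>R}$ be the part of $X$ with $r>R$. Symmetrize its terms with independent signs, at the cost of a factor 2, and apply this bound to the signs with $M=2^{N+1}$. Jensen's inequality then gives, for all $R\ge0$,
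\begin{equation}\label{noise}
\E\max_s|X_{>R}(s)|\le4\sigma N\Big(\sum_{r>R}r^{-2a}\Big)^{1/2}.
\end{equation}

{\it One bond.} With $K=Jr^{-a}$, we have $\langle s_xs_y\rangle=\tanh(h+K\epsilon_{xy})$, where $h$ does not depend on $\epsilon_{xy}$. Hence $[(\epsilon_{xy}-\mu)s_xs_y]$ is $\sigma^2/2$ times the mean of
\[
\tanh(h+K)-\tanh(h-K)=\frac{\sinh2K}{\cosh(h+K)\cosh(h-K)} .
\]
The left side is at most $2K$, and the ratio of the two hyperbolic cosines is at most $e^{2K}$. Thus
\begin{equation}\label{bond}
\frac{\sigma^2}{4}(1-e^{-4K})\,\E\big(1-\langle s_xs_y\rangle^2\big)\le[(\epsilon_{xy}-\mu)s_xs_y]\le\sigma^2K .
\end{equation}

{\it Cuts.} Let $\Delta_z$ delete site $z$ and close the gap. Let $\Phi_z$ reverse all spins to the right of $z$. The following lemma is a form of the relative entropy method \cite{BLP,FP}.

\medskip\noindent{\bf Lemma 1.} {\it Let $\nu_N$ be probability laws on $\{\pm1\}^N$.
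(i) If $N^{-1}\sum_zD(\Delta_z\nu_N\|\nu_{N-1})$ is bounded, then $\nu_N(|m(k)|)\to0$ for $0<k<2\pi$.
(ii) If $N^{-1}\sum_zD(\Phi_z\nu_N\|\nu_N)$ is bounded, then $\nu_N(|m|)\to0$.}

\medskip\noindent{\it Proof.} (i) Extend configurations by $+1$ outside the chain and move the origin to a uniformly random $z\in\{1,\dots,N\}$. Every subsequence has a further subsequence along which $\nu_N$ and $\nu_{N-1}$, so recentered, converge to translation-invariant laws $\nu$ and $\nu'$. Relative entropy is jointly convex and lower semicontinuous, so $D(\Delta_0\nu\|\nu')<\infty$. Therefore $\Delta_0\nu$ is absolutely continuous with respect to $\nu'$.

Under any translation-invariant law, the limits
\[
A_\pm=\lim_{n\to\infty}\frac1n\sum_{x=1}^ne^{\pm ikx}s_{\pm x}
\]
exist and are equal almost surely. This is the ergodic theorem for the product of the shift with the rotation by $k$, and for its inverse. So $A_+=A_-$ under both $\nu$ and $\Delta_0\nu$. But $\Delta_0$ preserves $A_-$ and multiplies $A_+$ by $e^{-ik}\ne1$. Hence $A_+=0$ under $\nu$. Averaging over windows of length $n$ gives, along the subsequence,
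\[
\limsup\nu_N(|m(k)|)\le\nu\Big(\Big|\frac1n\sum_{x=1}^ne^{ikx}s_x\Big|\Big),
\]
and the right side vanishes as $n\to\infty$. For (ii), take $k=0$ and $\nu'=\nu$, and note that $\Phi_0$ multiplies $A_+$ by $-1$. $\square$

\section{Results: Ferromagnetic Phase under Frustration in $d=1$}

We prove (A) by reversing, all at once, the stretches whose magnetization is sufficiently negative. Here $\mu>0$ and $1/2<a<2$. The constants $C$ depend only on $a$ and are locally bounded.

{\it The stretches.} For $t\in\{\pm1\}^N$, let $n(t)$ be the number of walls, that is, of sites $x$ with $t_x\ne t_{x+1}$. Given $s$ and $c\ge0$, set
\[
f(c)=\max_t\Big(\sum_xt_xs_x-2c\,n(t)\Big).
\]
Choose a maximizer $t$ by a fixed rule, and let $n_c=n(t)$. This is the ground state of a nearest-neighbor chain in the field $s$, and its walls are a version of the extrema of Neveu and Pitman \cite{NP}. The function $f$ is convex and piecewise linear, with $f'(c)=-2n_c$ away from its corners. Also $f(0)=N$, and $f(c)=N|m|$ for $c\ge N$. Hence
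\begin{equation}\label{sumrule}
\frac{[f(c_0)]}N-[|m|]=2\int_{c_0}^\infty\rho(c)\,dc,\qquad \rho(c)=\frac{[n_c]}N .
\end{equation}
We now bound $\rho=\rho(c)$ at fixed $c>0$.

The $n=n_c$ walls divide the chain into intervals $I_0,\dots,I_n$. For $n\ge1$, optimality has two consequences.
\begin{enumerate}
\item In each interval, every partial sum of $t_xs_x$ that starts at a wall is nonnegative. Otherwise, reversing $t$ on those sites would increase $\sum t_xs_x$ without adding walls.
\item The sum of $t_xs_x$ over each interval is at least $c$, since reversing $t$ on the interval removes at least one wall.
\end{enumerate}

{\it Gain in the mean energy.} Let $i<j$. Summation by parts, using these two properties, gives
\[
\sum_{y\in I_j}t_ys_y\,\xi^{y}\ge c\,\xi^{\max I_j},\qquad \sum_{x\in I_i}t_xs_x\,\xi^{-x}\ge c\,\xi^{-\min I_i}
\]
for $0<\xi<1$. Multiplying these inequalities and using Eq.~(\ref{mix}),
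\[
W_{ij}=\sum_{x\in I_i,\,y\in I_j}t_xs_x\,t_ys_y\,r^{-a}\ \ge\ c^2\big(|I_i|+\dots+|I_j|\big)^{-a}.
\]
Put $\tilde s_x=t_1t_xs_x$. Then ${\cal E}(\tilde s)-{\cal E}(s)$ is twice the sum of the $W_{ij}$ with $j-i$ odd, and every term is positive. For $1\le l\le\lceil n/4\rceil$, there are $n+2-2l\ge n/2$ pairs with $j-i=2l-1$. Their lengths $|I_i|+\dots+|I_j|$ add up to at most $2lN$. By convexity of $y^{-a}$, their $W_{ij}$ add up to at least $c^2(n/2)^{1+a}(2lN)^{-a}$. Therefore
\begin{equation}\label{gain}
{\cal E}(\tilde s)-{\cal E}(s)\ge4^{-a}c^2N\,\zeta_n\,(n/N)^{1+a},\qquad \zeta_n=\sum_{l=1}^{\lceil n/4\rceil}l^{-a}.
\end{equation}
This also holds for $n=0$.

{\it Loss in the random energy.} At most $nr$ bonds of length $r$ straddle a wall. By Eq.~(\ref{noise}), for every $R>0$,
\[
\frac1N\big[|X(\tilde s)-X(s)|\big]\le4\rho\sum_{r\le R}r^{1-a}+8\sigma\Big(\sum_{r>R}r^{-2a}\Big)^{1/2}\le C\big(\rho R^{2-a}+\sigma R^{1/2-a}\big).
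\]
The choice $R=(\sigma/\rho)^{2/3}$ gives the bound $C\sigma^{1-\gamma}\rho^\gamma$, where $\gamma=(2a-1)/3\in(0,1)$. If $\sigma$ or $\rho$ vanishes, so does the left side.

{\it Loss of entropy.} The configuration $s$ is determined by $\tilde s$ and the set of walls. So $S(G)$ exceeds the entropy of $\tilde s$ by at most the entropy of that set. By subadditivity and concavity, the bond average of the latter is at most $N\rho\ln(e/\rho)\le CN\rho^\gamma$.

{\it Proof of Eq.~(\ref{A}).} Take for $Q$ in Eq.~(\ref{var}) the law of $\tilde s$. The three estimates give
\begin{equation}\label{bal}
\mu c^2\big[\zeta_n(n/N)^{1+a}\big]\le C\,(T+\sigma^{1-\gamma})\,\rho^\gamma .
\end{equation}
Note that $1+a-\gamma=(a+4)/3$ and that $\zeta_n\ge1$ for $n\ge1$. By Jensen's inequality, $\rho(c)$ is bounded, uniformly in $N$, by a multiple of $\min(1,c^{-6/(a+4)})$. This function is integrable because $a<2$.

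For any fixed $n_0$, the average in Eq.~(\ref{bal}) is at least $\zeta_{n_0}\big(\rho^{1+a}-(n_0/N)^{1+a}\big)$. As $n_0\to\infty$, $\zeta_{n_0}$ diverges if $a\le1$, and tends to $\zeta(a)\ge1/(a-1)$ if $a>1$. Hence
\begin{equation}\label{rho}
\limsup_{N\to\infty}\rho(c)\le\min\big\{1,(B/c^2)^{3/(a+4)}\big\},\qquad B=\frac{C(a-1)_+(T+\sigma^{1-\gamma})}{\mu}.
\end{equation}
Equation (\ref{sumrule}) with $c_0=0$ and the reverse Fatou lemma give $\limsup(1-[|m|])\le12\sqrt B/(2-a)$. This is Eq.~(\ref{A}).

{\it The limit $a\downarrow1$.} At fixed $b$, $J\to0$ and $B$ stays bounded. We first find the local magnetization, following Lebowitz and Penrose \cite{LP}. Divide the chain into blocks of length $\ell$; an incomplete block is negligible as $N\to\infty$. Let $y$ be the magnetization per site of a uniformly chosen block.

Dropping the bonds inside blocks and replacing $r$ by $\ell|i-j|$ between blocks $i$ and $j$ changes ${\cal E}$ by at most $C_\ell N$, uniformly for $1\le a\le2$. With $2y_iy_j\le y_i^2+y_j^2$ and Eq.~(\ref{noise}), this gives $[U]/N\le b[y^2]/2+C_\ell J$. Let $S_1(y)$ be the entropy of one spin with mean $y$, and let $\psi(y)=by^2/2+S_1(y)$. Subadditivity gives $\E S(G)/N\le[S_1(y)]+\ln(\ell+1)/\ell$. Take for $Q$ in Eq.~(\ref{var}) the product law with mean $m_b$. Then
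\[
\liminf_{N\to\infty}\,[\psi(y)]\ge\psi(m_b)-C_\ell J-\frac{\ln(\ell+1)}{\ell}.
\]
The only maximizers of $\psi$ are $\pm m_b$. So $[|y|]\to m_b$ as $N\to\infty$, $a\downarrow1$, $\ell\to\infty$, in this order.

To pass to the whole chain, use the signs of the blocks as a trial $t$ in $f(c_0)$. By Eq.~(\ref{sumrule}),
\[
[|y|]-\frac{2c_0}{\ell}-2\int_{c_0}^\infty\rho(c)\,dc\ \le\ [|m|]\ \le\ [|y|].
\]
Take the three limits, and then let $c_0\to\infty$. The integral vanishes by Eq.~(\ref{rho}). This completes (A). $\square$

\section{Results: No Antiferromagnetic Phase in $d=1$}

{\it Proof of (B) for $k\ne0$.} If $p<1/2$ and $a\le1$, then $[|m|]\to1$ by (A), which forces $[|m(k)|]\to0$. In all other cases,
\begin{equation}\label{ext}
0\le[U]\le CN .
\end{equation}
For $a>1$ this is immediate. For $\mu\le0$ it follows from Eqs.~(\ref{stab}) and (\ref{noise}). For $p=1$ it holds for all $a>0$, since $X=0$.

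Delete site $z$, and let each remaining pair keep its sign $\epsilon_{xy}$. Let $U^z$, $Z^z$, $G^z$ refer to the resulting chain of $N-1$ sites, with the new distances. Its signs are again independent with the same law. Relative entropy decreases under taking marginals, so comparison of $G$ with the product of $G^z$ and a uniform spin at $z$ gives
\[
D(\Delta_zG\|G^z)\le\langle U-U^z\circ\Delta_z\rangle+\ln(2Z^z)-\ln Z .
\]
The law of $Z^z$ does not depend on $z$. For the last site, summing over its spin gives $Z\ge2Z^z$. Thus the last two terms have a nonpositive total mean.

Now sum over $z$. A bond of length $r$ is removed for two values of $z$, and is shortened by one unit for $r-1$ values. Its total coefficient is
\[
2r^{-a}+(r-1)\big(r^{-a}-(r-1)^{-a}\big)=(2-a)\,r^{-a}+O(r^{-a-1}),
\]
where the second term on the left is absent for $r=1$. The remainder is summable for every $a>0$. Consequently, by Eq.~(\ref{ext}),
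\[
\sum_z\E D(\Delta_zG\|G^z)\le(2-a)[U]+CJN\le CN .
\]
By joint convexity, the averaged laws $\nu_N=\E G$ satisfy Lemma 1(i).

{\it Proof of (C).} We have $D(\Phi_zG\|G)=\langle U-U\circ\Phi_z\rangle$, so
\[
\sum_z\E D(\Phi_zG\|G)=2J\sum_{x<y}r^{1-a}[\epsilon_{xy}s_xs_y].
\]
For $a>2$ this is at most $2J\zeta(a-1)N$. For $a>1$ and $\mu\le0$, bound the mean part by Eq.~(\ref{stab}) with $\alpha=a-1$, and the fluctuating part by Eq.~(\ref{bond}). The result is at most $2J\big(|\mu|+J\sigma^2\zeta(2a-1)\big)N$.

Let $\nu_N$ be the averaged law of the sequence $(s_xs'_x)$. Applying $\Phi_z$ to $s$ applies it to this sequence, so $D(\Phi_z\nu_N\|\nu_N)\le\E D(\Phi_zG\|G)$. Lemma 1(ii) gives $[|q|]\to0$.

{\it Proof of (B) for $k=0$.} For $a>1$, use (C) and the Cauchy-Schwarz inequality $[m^2]\le[q^2]^{1/2}$. For $p=1/2$, gauge symmetry gives $[s_xs_y]=0$ for $x\ne y$.

There remains $\mu<0$, $a\le1$. The positive definite matrix $\xi^{|x-y|}$ maps the vector $(1,1-\xi,\dots,1-\xi,1)/(1+\xi)$ to $(1,\dots,1)$. The entries of the first vector add up to at most $N(1-\xi)+1$. The Cauchy-Schwarz inequality for this matrix gives
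\[
(Nm)^2\le\big(N(1-\xi)+1\big)\Big(N+2\xi\sum_{x<y}\xi^{r-1}s_xs_y\Big).
\]
Use this for $\xi\ge1/2$, and Eq.~(\ref{stab}) for $\xi<1/2$. Then
\[
{\cal E}\ge N(c_Nm^2-1),\qquad c_N=\frac12\int_{1/2}^1\frac{d\lambda_a(\xi)}{1-\xi+1/N}.
\]
Here $c_N\to\infty$, because $\int d\lambda_a/(1-\xi)=\sum_rr^{-a}=\infty$. On the other hand, $[U]\ge0$ and Eq.~(\ref{noise}) give $|\mu|[{\cal E}]\le[X]\le CN$. Hence $[m^2]\to0$. $\square$

\section{Results: Spin-Glass Phase without Gauge Symmetry in $d=1$}

For an interval $I$, let $q_I=|I|^{-1}\sum_{x\in I}s_xs'_x$. When intervals are merged, the absolute overlap is lost only through sign disagreements between them. Following this loss through the scales goes back to Dyson \cite{Dyson}, and for the absolute overlap to Pei (see Sec.~2.1 of Ref.~\cite{Franz}). We show that the bonds between two intervals suppress such disagreements, whatever the other interactions are.

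The first step is a version of Talagrand's positivity principle \cite{Talagrand} that needs no perturbation of the Hamiltonian. It uses the log-concavity of the disorder given the spins, which also underlies Pei's concavity theorem (see Lemma 6 of Ref.~\cite{Franz}). We quote Harg\'e's inequality \cite{Harge}: if $w$ is a centered Gaussian vector, and $\hat w$ has a log-concave density with respect to the law of $w$, then
\begin{equation}\label{harge}
\E\Psi(\hat w-\E\hat w)\le\E\Psi(w)\qquad\text{for every convex }\Psi .
\end{equation}

\noindent{\bf Lemma 2.} {\it On a finite set, let $\omega(s)>0$ be any weights and $\phi(s)$ any unit vectors. Let $g$ have independent centered Gaussian coordinates of variance $V\ge2$. Draw $s,s'$ independently from $G_g\propto\omega\,e^{g\cdot\phi}$. Then, with a universal constant,}
\[
\big[(\phi(s)\cdot\phi(s'))_-\big]\le C(\ln V)^{-1/5}.
\]

\noindent{\it Proof.} We may assume that $V$ is large. In this proof $\E$ averages over all random variables. Realize $g$ as the value at time $V$ of a Brownian motion, and let ${\cal F}_v$ be its history up to time $V-v$. Define
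\[
u_v(s)=\phi(s)-\E\big(\phi(s')\,|\,{\cal F}_v,s\big),\qquad |u_v|\le2 .
\]

{\it Step 1: an exponential bound.} Condition on ${\cal F}_v$. Let $w$ be the remaining increment of $g$. Let $F(w)$ be the logarithm of the partition function and $\bar F$ its mean. The function $F$ is convex, and $\nabla F=\langle\phi\rangle$ has norm at most 1. Given $s$, the density of $w$ relative to its Gaussian law is proportional to $e^{w\cdot\phi(s)-F(w)}$, which is log-concave. Integration by parts gives
\begin{equation}\label{drift}
\E(w\,|\,{\cal F}_v,s)=v\,u_v(s).
\end{equation}
Equation (\ref{harge}) with $\Psi=(F-\bar F)_+$ gives $\E\big(F(w-vu_v(s))-\bar F\big)_+\le\E(F(w)-\bar F)_+$. With the thermal average acting on $\phi$ at fixed $s$, we have $\ln\langle e^{-vu_v(s)\cdot\phi}\rangle=F(w-vu_v(s))-F(w)$. The positive part of this quantity therefore has mean at most $\E|F(w)-\bar F|$, which is at most $\sqrt v$ by the Gaussian Poincar\'e inequality. Since $e^{y_-}\le1+e^{-y}$,
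\begin{equation}\label{expb}
\E\ln\big\langle e^{v(u_v(s)\cdot\phi)_-}\big\rangle\le\ln2+\sqrt v .
\end{equation}

{\it Step 2: a Markov chain.} Take $0<v'<v$ and condition on ${\cal F}_{v'}$. Subscripts on $s$ now denote steps of a chain. Start from $(g_0,s_0)=(g,s)$. Given $s_{j-1}$, draw $g_j$ afresh from the conditional law of $g$ given $s=s_{j-1}$. Then draw $s_j$ from $G_{g_j}$.

The chain $(s_j)$ is stationary and reversible, and $(s_0,s_1)$ has the law of $(s,s')$. Its transition operator $P$ is a conditional expectation followed by its adjoint, so its spectrum lies in $[0,1]$. By definition, $(1-P)\phi=u_{v'}$.

For $j\ge1$, $g_j$ and $g_0$ have the same law, and $g_0$ is independent of $s_j$ given $s_0$. By Eq.~(\ref{drift}),
\[
\E D(G_{g_j}\|G_{g_0})=\E\,(g_j-g_0)\cdot\phi(s_j)=v'\,\E\,\big(u_{v'}(s_j)-u_{v'}(s_0)\big)\cdot\phi(s_j)\le4v' .
\]
Apply the second inequality of Eq.~(\ref{var}) to $Q=G_{g_j}$ and $G=G_{g_0}$, at fixed $g_0,s_0,g_j$. With Eq.~(\ref{expb}), this gives
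\[
\E\big(u_v(s_0)\cdot\phi(s_j)\big)_-\le\frac{\ln2+\sqrt v+4v'}{v}.
\]

{\it Step 3: choice of $v$ and $v'$.} Let $M=\lfloor(\ln V)^{4/5}\rfloor$ and $v_l=VM^{-l}$ for $0\le l\le M$. All $v_l$ exceed $\sqrt V$. The vectors $\phi(s)-u_{v_l}(s)$ form a martingale in the unit ball. Hence some $l<M$ satisfies $\E|u_{v_l}(s)-u_{v_{l+1}}(s)|^2\le1/M$. Take $v=v_l$ and $v'=v_{l+1}$, and write $u=u_{v'}$. Extend the chain $(s_j)$ to negative times. By Step 2, stationarity and reversibility,
\begin{equation}\label{eta}
\E\big(u(s_i)\cdot\phi(s_j)\big)_-\le\eta=C(\ln V)^{-2/5}\qquad\text{for all }i\ne j .
\end{equation}

{\it Step 4: telescoping.} The past and the future are independent given $s_0,s_1$. Since $u=(1-P)\phi$,
\[
\phi(s_0)\cdot\phi(s_1)=P^n\phi(s_0)\cdot P^n\phi(s_1)
+\sum_{j=0}^{n-1}\E\Big(\phi(s_0)\cdot u(s_{1+j})+u(s_{-j})\cdot\phi(s_{1+n})\,\Big|\,{\cal F}_{v'},s_0,s_1\Big).
\]
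By Eq.~(\ref{eta}), the negative part of the sum has mean at most $2n\eta$. The first term is at least $-\frac14|P^n\phi(s_0)-P^n\phi(s_1)|^2$. By the spectral theorem,
\[
\E|P^n\phi(s_0)-P^n\phi(s_1)|^2\le2\max_{0\le y\le1}y^{2n}(1-y)\le\frac1n .
\]
Thus $\E(\phi(s_0)\cdot\phi(s_1))_-\le2n\eta+1/(4n)$. Take $n=\lceil\eta^{-1/2}\rceil$. $\square$

\medskip
The weights in Lemma 2 are arbitrary, so they can absorb the nonsummable mean interaction. They can also absorb most of the random bonds, which permits the passage to $\pm J$ couplings.

\medskip\noindent{\bf Lemma 3.} {\it Let $I,I'$ be disjoint intervals, and let the magnitudes $K_e=Jr^{-a}$ of the bonds $e$ between them lie between $K_{\min}$ and $K_{\max}$. If $4\le V\le\sigma^2K_{\min}^2|I||I'|$, then, with a universal constant,}
\[
\big[(q_Iq_{I'})_-\big]\le C(\ln V)^{-1/5}+CVK_{\max}.
\]

\noindent{\it Proof.} We may assume $VK_{\max}\le1$. Mark each such bond, independently of everything else, with probability $V/(\sigma^2K_e^2|I||I'|)\le1$. Let $s_e$ be the product of the spins at the ends of $e$, and put
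\[
\Sigma(s,s')=\sum_{e\ {\rm marked}}\sigma^2K_e^2\,s_es'_e,\qquad \Sigma_0=\sum_{e\ {\rm marked}}\sigma^2K_e^2 .
\]
The mean of $\Sigma$ over the marks is $Vq_Iq_{I'}$. By Jensen's inequality, it suffices to bound the mean of $[\Sigma_-]/V$. The variable $\Sigma_0$ has mean $V$ and variance at most $VK_{\max}^2$, and $|\Sigma|\le\Sigma_0$. So the event $|\Sigma_0-V|>V/2$ contributes at most $6K_{\max}^2/V$.

Off this event, fix the marks and the unmarked bonds. Replace each marked $K_e(\epsilon_e-\mu)$, one at a time, by a centered Gaussian of the same variance. This is Lindeberg's method \cite{Chatterjee}. The third derivative of $\langle\Sigma_-/\Sigma_0\rangle$ with respect to one coupling is bounded by a universal constant, and both variables have third absolute moment at most $2\sigma^2K_e^3$. By Taylor's formula, $[\Sigma_-/\Sigma_0]$ changes in total by at most $CK_{\max}\Sigma_0$. After the replacement, Lemma 2 applies with $\phi_e(s)=\sigma K_es_e/\sqrt{\Sigma_0}$ and variance $\Sigma_0\in[V/2,3V/2]$. $\square$

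\medskip
{\it Proof of (D).} Let $\delta(L)$ be the maximum of $[1-|q_I|]$ over intervals of length $L$. We may assume $\sigma J\ge1$, since otherwise Eq.~(\ref{D}) is trivial.

For the initial scales, sum the lower bound in Eq.~(\ref{bond}) over the pairs in $I$. By Hoeffding's lemma and the bound on maxima in Sec.~II,
\[
\frac{\sigma^2L^2}{8}\big(1-e^{-4JL^{-a}}\big)[1-q_I^2]\le\E\max_s\sum_{x<y\in I}(\epsilon_{xy}-\mu)s_xs_y\le L^{3/2}.
\]
Since $(1-e^{-y})^{-1}\le1+1/y$, it follows that
\begin{equation}\label{base}
\delta(L)\le\frac8{\sigma^2}\big(J^{-1/2}+J^{2a-2}\big)\qquad\text{for }J\le L\le J^2 .
\end{equation}

Now let $L>J^2$. Because $1/2<a<1$, we can fix $\theta$ with $\max\{a,1/(2a)\}<\theta<1$. Put $\kappa=\min\{2(\theta-a),(2a\theta-1)/4\}>0$ and $\ell=\lceil L^\theta\rceil\ge J$. Divide $I$ into consecutive intervals $I_i$ with lengths between $\ell$ and $2\ell$. For two distinct nonadjacent intervals,
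\[
K_{\max}\le L^{1/2-a\theta}\le L^{-2\kappa},\qquad \sigma^2K_{\min}^2|I_i||I_j|\ge L^{2\theta-2a}\ge L^\kappa .
\]
For $J\ge J_0(a)$, Lemma 3 applies with $V=L^\kappa$ and gives $[(q_{I_i}q_{I_j})_-]\le C(\ln L)^{-1/5}$.

With $\alpha_i=|I_i|/L$, we have $q_I=\sum_i\alpha_iq_{I_i}$ and
\[
\Big(\sum_i\alpha_i|q_{I_i}|-|q_I|\Big)^2\le\Big(\sum_i\alpha_i|q_{I_i}|\Big)^2-q_I^2=2\sum_{i\ne j}\alpha_i\alpha_j(q_{I_i}q_{I_j})_- .
\]
Adjacent pairs carry a total weight of at most $4\ell/L$. Hence
\[
\delta(L)\le\max_{\ell\le L'\le2\ell}\delta(L')+C(\ln L)^{-1/10},
\]
with $C$ depending only on $a$.

For $J\ge J_0(a)$, we have $2\ell\le L^{(1+\theta)/2}$. Iterate from $L=N$ until the length falls between $J$ and $J^2$. Each step multiplies $\ln L$ by at most $(1+\theta)/2$. The errors are therefore dominated by a geometric series with sum $C'_a(\ln J)^{-1/10}$. Together with Eq.~(\ref{base}), this proves Eq.~(\ref{D}). An added term in $U$ changes only $h$ in the derivation of Eq.~(\ref{bond}) and the weights in Lemma 2, so the same proof covers it. $\square$

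\section{Conclusion}

A spin-glass phase with no antiferromagnetic phase, proposed in Ref.~\cite{AB} at $a=1$, has been proved to occur throughout $1/2<a<1$, $1/2\le p<1$. Any positive concentration of ferromagnetic bonds in the long-range antiferromagnet produces it. For $a>1$, the whole side $p\ge1/2$ is disordered at every positive temperature.

On the ferromagnetic side, the transition temperature is infinite for all $a\le1$ and $p<1/2$, and not only for $a\le0.74$. At $a=1$, the ferromagnetic phase is exactly $p<1/2$, so the reentrance found in Ref.~\cite{AB} is an effect of the approximation. For every $p<1/2$ and every $T$, the phase extends to a range of $a>1$. For every $1<a<2$, it is present at small $p$ and $T$.

Three questions are not settled here. The first is spin-glass order at $a=1$, $p\ge1/2$. The second is the rest of the region $1<a\le2$, $p<1/2$, in particular whether an arbitrarily small bias suffices for ferromagnetism at fixed $a$. The third is the vanishing of $q$ at high temperature for $a<1$, $p>1/2$. Also, the logarithmic rate in Eq.~(\ref{D}) is weaker than the rate linear in $T$ known for centered Gaussian couplings \cite{Franz}.

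\end{document}
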